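\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\QK}{QK}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
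\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\sA}{\mathsf A}
\newcommand{\bb}{\mathbf b}
\newcommand{\bd}{\mathbf d}
\newcommand{\la}{\lambda}

\begin{document}

\title{Quantum K Whitney relations for quiver flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N35, 14M15; Secondary 16G20, 81T60}
\keywords{Quantum K theory, quiver flag varieties, Whitney relations, Coulomb branch.}

\begin{abstract}
The equivariant quantum K ring of a partial flag variety has a Whitney presentation, conjectured by Gu, Mihalcea, Sharpe, Xu, Zhang and Zou and proved by Huq-Kuruvilla. We determine all quiver flag varieties for which this presentation is valid. It holds if and only if each tautological bundle has rank larger than the total rank of the tautological bundles mapping to it. The same condition decides whether the Coulomb branch equations hold, so the K-theoretic analogue of the theorem of Gu and Kalashnikov fails for many Fano quiver flag varieties. For Dynkin quivers satisfying the condition, we also prove that the quantum product is finite, and that the presentation holds without completion once the elements $1-q_i$ are inverted.
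\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

In \cite{GMSXZZ}, Gu, Mihalcea, Sharpe, Xu, Zhang and Zou studied a conjectural presentation of the equivariant quantum K ring of a partial flag variety. Its relations deform the Whitney relations among the tautological bundles, and they are a symmetrized form of the Coulomb branch equations of a three-dimensional gauge theory. The case of Grassmannians had been settled in \cite{GMSZ}. The paper \cite{GMSXZZ} proves the conjecture for incidence varieties, and for complete flag varieties assuming a divisor axiom, which was later established in \cite{LNSX}. Huq-Kuruvilla \cite{HK} proved it for all partial flag varieties; see also \cite{AHMOX}. For Toda-type presentations of $\QK_T(G/B)$ we refer to \cite{MNS,KN,BHIKY}.

All these varieties are homogeneous. On the other hand, the cohomological model for the Whitney presentation, due to Gu and Kalashnikov \cite{GK}, is valid for every Fano \emph{quiver flag variety}. These are towers of Grassmann bundles introduced by Craw \cite{Craw}, and they are rarely homogeneous. The purpose of this paper is to determine exactly which of them admit the quantum K Whitney presentation. The answer is a rank condition. It is satisfied by partial flag varieties, by many smooth Schubert varieties, and by infinitely many varieties attached to any given acyclic quiver. It is strictly stronger than the Fano condition.

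Equations of this kind are known to describe other rings, such as quasimap quantum K rings \cite{KPSZ} and the quantum K ring of a toric variety at a certain bulk deformation \cite{GW}. Our statements concern the small quantum K ring of Givental and Lee \cite{Giv,Lee}, and the generators are the exterior powers of the tautological bundles, with no quantum corrections.

\subsection{Statement of results}
Fix a quiver with vertices $1,\dots,k$ in which every arrow $\alpha:i\to j$ satisfies $i<j$. Multiple arrows are allowed. For each vertex fix an integer $r_i\ge1$ and a vector space $W_i=\C^{w_i}$, where $w_i\ge0$. Let $T$ be the product of the diagonal tori of the groups $\GL(W_i)$, with characters $T_{i,1},\dots,T_{i,w_i}$, and of one copy of $\C^*$ for each arrow $\alpha$, with character $t_\alpha$. The quiver flag variety $X$ is the tower of Grassmann bundles obtained by choosing, for $i=k,k-1,\dots,1$, a rank $r_i$ subbundle
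\[
\cS_i\subset \cE_i\coloneqq W_i\oplus\bigoplus_{\alpha:i\to j}t_\alpha\cS_j .
\qquad\text{We put}\quad \cQ_i\coloneqq\cE_i/\cS_i,\quad
\cF_i\coloneqq\bigoplus_{\alpha:j\to i}t_\alpha^{-1}\cS_j .
\]
Let $n_i$, $m_i$ and $f_i$ be the ranks of $\cE_i$, $\cQ_i$ and $\cF_i$. As in \cite{GK}, we always assume that $m_i\ge1$. The quiver $1\to\dots\to k$ with $w=(0,\dots,0,n)$ gives $\Fl(r_1,\dots,r_k;n)$. In that case the characters $t_\alpha$ may be set to $1$, and $\cE_i=\cS_{i+1}$, $\cF_i=\cS_{i-1}$.

Let $X^{(i)}=(x_a)_{a\in\sA_i}$ and $Y^{(i)}$ be lists of $r_i$ and $m_i$ variables, where the index sets $\sA_i$ are disjoint. They stand for the K-theoretic Chern roots of $\cS_i$ and $\cQ_i$. Let $E^{(i)}$ be the list formed by $T_{i,1},\dots,T_{i,w_i}$ and the lists $t_\alpha X^{(j)}$ for $\alpha:i\to j$. Let $F^{(i)}$ be formed by the lists $t_\alpha^{-1}X^{(j)}$ for $\alpha:j\to i$. For a list $Z$ write $\la_y(Z)=\prod_{c\in Z}(1+yc)=\sum_\ell y^\ell e_\ell(Z)$ and $\det Z=\prod_{c\in Z}c$. Let $S$ be the polynomial ring over $\K_T(\pt)$ in all the $e_\ell(X^{(i)})$ and $e_\ell(Y^{(i)})$. Let $I_q\subset S[\![q]\!]=S[\![q_1,\dots,q_k]\!]$ be the ideal obtained by equating the coefficients of the powers of $y$ in
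\begin{equation}\label{eqn:whitney}
\la_y(X^{(i)})\la_y(Y^{(i)})=\la_y(E^{(i)})-y^{m_i}\frac{q_i}{1-q_i}\det Y^{(i)}\bigl(\la_y(X^{(i)})-\la_y(F^{(i)})\bigr),\quad 1\le i\le k.
\end{equation}
For partial flag varieties this is the ideal of \cite{GMSXZZ}.

The Coulomb branch equations of the quiver are
\begin{equation}\label{eqn:bethe}
\prod_{b\in\sA_i\setminus a}\Bigl(-\frac{x_b}{x_a}\Bigr)\prod_{c\in E^{(i)}}\Bigl(1-\frac{x_a}{c}\Bigr)=q_i\prod_{c\in F^{(i)}}\Bigl(1-\frac{c}{x_a}\Bigr),\qquad a\in\sA_i .
\end{equation}
They are the K-theoretic version of the relations in \cite{GK}. With $\Delta_i\coloneqq\det E^{(i)}/\det X^{(i)}$, their symmetrized form is the statement that, as polynomials in $y$,
\begin{equation}\label{eqn:coulomb}
\la_y(X^{(i)})\quad\text{divides}\quad \la_y(E^{(i)})+q_iy^{m_i}\Delta_i\,\la_y(F^{(i)}),\qquad 1\le i\le k.
\end{equation}

We need one normalization. Suppose that $r_i=1$, and that $H$ is a nonempty set of vertices $j<i$ with $w_j=0$, such that every arrow with exactly one end in $H$ goes from $H$ to $i$. After tensoring the $\cS_j$, $j\in H$, with $\cS_i^{-1}$, we may delete these arrows and enlarge the spaces $W_j$ without changing $X$. This is the grafting of \cite{Kal}. We call the data \emph{reduced} if there is no such pair $(i,H)$. Every quiver flag variety comes from reduced data, and \cite{GK} also assumes that no grafting is possible.

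\begin{thm}\label{thm:main}
For a quiver flag variety $X$, the following are equivalent.
\begin{enumerate}
\item The ranks satisfy
\begin{equation}\label{eqn:rank}
f_i<r_i\qquad\text{for }1\le i\le k.
\end{equation}
\item There is an isomorphism of $\K_T(\pt)[\![q]\!]$-algebras $\Psi:S[\![q]\!]/I_q\to\QK_T(X)$ such that $\Psi(e_\ell(X^{(i)}))=\wedge^\ell\cS_i$ for all $i$ and $\ell$.
\end{enumerate}
If the data are reduced, these are also equivalent to:
\begin{enumerate}
\item[(3)] The relations \eqref{eqn:coulomb} hold in $\QK_T(X)[y]$ under the substitution $e_\ell(X^{(i)})\mapsto\wedge^\ell\cS_i$.
\end{enumerate}
\end{thm}

For comparison, the Fano condition used in \cite{GK} is $f_i<n_i$. When there are no multiple arrows, every term of \eqref{eqn:whitney} is the class of the corresponding vector bundle.

\begin{thm}\label{thm:bundles}
Suppose that the quiver has no multiple arrows. The relations
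\begin{equation}\label{eqn:bundles}
\la_y(\cS_i)\star\la_y(\cQ_i)=\la_y(\cE_i)-y^{m_i}\frac{q_i}{1-q_i}\det\cQ_i\star\bigl(\la_y(\cS_i)-\la_y(\cF_i)\bigr)
\end{equation}
hold in $\QK_T(X)$ for all $i$ if and only if \eqref{eqn:rank} holds. In that case $\Psi(e_\ell(Y^{(i)}))=\wedge^\ell\cQ_i$, and
\begin{equation}\label{eqn:tensor}
\la_y(\cS_i)\star\la_y(\cQ_i)=\la_y(\cE_i)-q_iy^{m_i}\det\cQ_i\otimes\bigl(\la_y(\cS_i)-\la_y(\cF_i)\bigr).
\end{equation}
\end{thm}

For Grassmannians, \eqref{eqn:tensor} is part of \cite[Thm.~7.1]{GMSZ}.

\begin{example}
(a) For the quiver $1\to\dots\to k$ with arbitrary $W_i$, put $V_i=W_i^*\oplus\dots\oplus W_k^*$. Taking annihilators identifies $X$ with the smooth Schubert variety of flags $U_k\subset\dots\subset U_1$ in which $U_i$ is a subspace of $V_i$ of codimension $r_i$. The Whitney presentation holds exactly when $r_1<\dots<r_k$.

(b) In particular, $r=(1,a)$ and $w=(b-a,a+1)$ give the smooth hypersurface of bidegree $(1,1)$ in $\PP^a\times\PP^b$, where $a\le b$ and $b\ge2$. The incidence varieties are the case $a=b$. The presentation holds if and only if $a\ge2$. Thus both (2) and (3) fail for the blow-up of $\PP^2$ at a point.

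(c) Let $X$ be the fibre product of the Grassmann bundles $\Gr(r_j,\cS)$, $1\le j<k$, over $\Gr(r,n)$. It is Fano when $\sum r_j<n$, and the Whitney presentation holds exactly when $\sum r_j<r$.
\end{example}

For incidence varieties, \cite{GMSXZZ} replaces power series by the localization of the polynomial ring at $1+\langle q\rangle$, and observes that some localization is needed. Our last result extends and sharpens this. Put $\Lambda_{\rm loc}=\K_T(\pt)[q_i,(1-q_i)^{-1}:1\le i\le k]$. Write $s_\mu$ for a Schur polynomial and $\mathfrak S_\mu$ for the Schur functor.

\begin{thm}\label{thm:dynkin}
Assume \eqref{eqn:rank}, and that the graph underlying the quiver is a disjoint union of Dynkin diagrams of types $A$, $D$, $E$.
\begin{enumerate}
\item If each partition $\mu_i$ has at most $r_i$ parts, all at most $m_i$, then $\Psi\bigl(\prod_is_{\mu_i}(X^{(i)})\bigr)=\bigotimes_i\mathfrak S_{\mu_i}(\cS_i)$.
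\item The quantum product of any two classes in $\K_T(X)$ is a polynomial in $q$.
\item The quotient of $S\otimes_{\K_T(\pt)}\Lambda_{\rm loc}$ by the relations \eqref{eqn:whitney} is mapped isomorphically by $\Psi$ onto the subring $\K_T(X)\otimes_{\K_T(\pt)}\Lambda_{\rm loc}$ of $\QK_T(X)$.
\end{enumerate}
\end{thm}

The classes in (1) form a basis of $\K_T(X)$, so this determines the whole multiplication table. We do not know whether (2) remains true for other quivers satisfying \eqref{eqn:rank}.

Since $X$ is usually not convex, we use quasimaps in place of curve neighborhoods. The wall-crossing theorem of Zhang and Zhou \cite{ZZ} reduces the problem to the behavior of a hypergeometric series at the two points $z=0$ and $z=\infty$, where $z$ is the loop parameter. The reduction uses a form of the quantum Kirwan map of \cite{GW,SZ}, and the use of estimates at $z=\infty$ follows \cite{IMT,ACT,HK}. The main difficulty is at $z=0$, where the individual terms of the series have poles. We show that \eqref{eqn:rank} forces these poles to cancel (Proposition~\ref{prop:zero}). When \eqref{eqn:rank} fails, a pole coming from the double cover of an extremal curve survives, and we show that it changes the relations (Section~\ref{sec:necessity}).

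\section{Equivariant K-theory of quiver flag varieties}

\subsection{Preliminaries}
By \cite{Craw}, in the dual convention, $X$ is a GIT quotient $V/\!\!/G$, where
\[
V=\bigoplus_i\Hom(\C^{r_i},W_i)\oplus\bigoplus_{\alpha:i\to j}\Hom(\C^{r_i},\C^{r_j}),\qquad G=\prod_i\GL_{r_i},
\]
and $G$ acts freely on the semistable locus. Repeated use of the description of the K-theory of a Grassmann bundle \cite[Exp.~VI]{SGA6} gives the following.

\begin{prop}\label{prop:classical}
The assignment $e_\ell(X^{(i)})\mapsto\wedge^\ell\cS_i$, $e_\ell(Y^{(i)})\mapsto\wedge^\ell\cQ_i$ identifies $\K_T(X)$ with the quotient of $S$ by the relations \eqref{eqn:whitney} at $q=0$. The classes $\bigotimes_i\mathfrak S_{\mu_i}(\cS_i)$ in Theorem~\ref{thm:dynkin}(1) form a $\K_T(\pt)$-basis, for any quiver.
\end{prop}

Let $\sA=\bigsqcup\sA_i$. Let $P\subset R$ be the rings of polynomials and of Laurent polynomials over $\K_T(\pt)$ in the $x_a$, $a\in\sA$, which are symmetric in each list $X^{(i)}$. Evaluation at the Chern roots is a surjection $R\to\K_T(X)$, denoted by $\varphi\mapsto\varphi|_X$.

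The last term of \eqref{eqn:whitney} is divisible by $y^{m_i+1}$. Hence the coefficients of $y,\dots,y^{m_i}$ in \eqref{eqn:whitney} say that $e_\ell(Y^{(i)})$ equals
\[
Y_{i,\ell}\coloneqq\sum_{n=0}^\ell(-1)^ne_{\ell-n}(E^{(i)})\,h_n(X^{(i)})\in P,
\]
where $h_n$ is the complete symmetric polynomial. We put $Y_i(y)=\sum_{\ell=0}^{m_i}y^\ell Y_{i,\ell}$. This is the truncation of the power series $\la_y(E^{(i)})/\la_y(X^{(i)})$.

\subsection{Fixed points}\label{sec:fixed}
A \emph{path from $i$} is a possibly empty sequence of consecutive arrows from $i$ to some vertex $j$, followed by a coordinate vector of $W_j$. Its weight is the product of the corresponding characters. Different paths from $i$ have different weights. By descending induction on $i$, the weights of $\cE_i$ at a $T$-fixed point are the weights of $n_i$ different paths from $i$, and $\cS_i$ is spanned by an arbitrary choice of $r_i$ of the weight lines. So $X^T$ is finite. If a path occurs in $\cS_j$ and passes through $i$, then its part from $i$ onwards occurs in $\cS_i$.

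At a fixed point $v$ we label the weights of $\cS_i$ by $\sA_i$. This specializes each $x_a$ to a character of $T$. For $a\in\sA_i$, let $\sigma(a)$ be the unique entry of $E^{(i)}$ with the same value as $x_a$ at $v$.

For $\bd=(d_a)\in\Z^{\sA}$, write $xz^\bd=(x_az^{d_a})_a$. For a monomial $\omega$ define $\omega\cdot\bd\in\Z$ by $\omega(xz^\bd)=\omega(x)z^{\omega\cdot\bd}$, and abbreviate $d_c=c\cdot\bd$ for $c\in E^{(i)}$. The \emph{degree} $\overline\bd\in\Z^k$ has entries $\sum_{a\in\sA_i}d_a$. We write $\delta_1,\dots,\delta_k$ for the standard basis of $\Z^k$.

Call $\bd$ \emph{admissible} at $v$ if $d_a\ge d_{\sigma(a)}$ for all $a$. This implies that all $d_a\ge0$. A \emph{layer} is a nonzero admissible vector in $\{0,1\}^\sA$. An admissible $\bd$ is the sum of \emph{its layers}, by which we mean the indicator vectors of the nonempty sets $\{a:d_a\ge n\}$, $n\ge1$. For $s\in\Z^k$ put
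\[
s(E_i)=\sum_{\alpha:i\to j}s_j,\quad s(F_i)=\sum_{\alpha:j\to i}s_j,\quad u_i(s)=m_i+s_i-s(E_i),\quad D(s)=\sum_is_iu_i(s).
\]
If $s$ is the degree of a layer $\bb$, then $\sigma$ maps the $r_i-s_i$ indices $a\in\sA_i$ with $b_a=0$ injectively to the $n_i-s(E_i)$ entries $c$ with $b_c=0$. Therefore
\begin{equation}\label{eqn:u}
u_i(s)\ge0\qquad\text{for the degree $s$ of any layer.}
\end{equation}
Let $\Eff\subset\N^k$ be the monoid generated by the degrees of all layers at all fixed points.

\section{Equivariant quantum K-theory}

\subsection{Preliminaries}
The line bundles $\det\cS_i^*$ are globally generated and form a basis of $\operatorname{Pic}X$. We record the class of a curve by its degrees $d\in\N^k$ on them. The ring $\QK_T(X)=\K_T(X)[\![q]\!]$ has the product $\star$ determined by
\[
\sum_dq^d\langle a\star b,c\rangle_d=\sum_dq^d\langle a,b,c\rangle_d,
\]
where the brackets are the equivariant genus zero K-theoretic Gromov--Witten invariants, defined with the virtual structure sheaves \cite{Giv,Lee}.

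Let $\F$ be the fraction field of $\K_T(\pt)$, and let $K=\K_T(X)\otimes\F=\prod_{v\in X^T}\F$. Every $K$-valued rational function $g(z)$ is uniquely the sum of a Laurent polynomial $[g]_+$ and an element of the space $\cK_-$ of functions which are regular at $z=0$ and vanish at $z=\infty$. We apply $[\,\cdot\,]_+$ to series in $q$ coefficientwise. Note that $\cK_-$ is stable under division by $1-z$.

Let $\{\phi_\gamma\}$ and $\{\phi^\gamma\}$ be bases of $K$ which are dual for the Euler pairing. The permutation-equivariant $J$-function is
\[
J(\mathbf t)=1-z+\mathbf t(z)+\sum_{n,d,\gamma}q^d\phi^\gamma\Bigl\langle\frac{\phi_\gamma}{1-zL},\mathbf t(L),\dots,\mathbf t(L)\Bigr\rangle^{S_n}_{0,n+1,d},
\]
where $L$ denotes the cotangent line at a marked point; see \cite{ZZ}. The input $\mathbf t$ is a series without constant term in $q$ and possibly other formal variables, with coefficients in $K[z^{\pm1}]$. The Adams operations raise these variables to powers. One has $[J(\mathbf t)]_+=1-z+\mathbf t$.

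A variable of square zero is killed by the higher Adams operations. So the derivatives of $J$ at $\mathbf t=0$, computed with such variables, are those of the ordinary $J$-function. Let $\cT$ be the differential of $J$ at $0$. The quantum differential equation \cite{Giv,Lee} (see also \cite[\S2]{IMT}) says that
\begin{equation}\label{eqn:qde}
(1-z)\,\partial_a\partial_bJ\big|_{\mathbf t=0}=\cT(a\star b)\qquad\text{for $a,b$ independent of $z$.}
\end{equation}

\subsection{Completeness of the relations}
The next statement is the Nakayama argument of \cite{GMSXZZ}.

\begin{prop}\label{prop:nakayama}
Any homomorphism of $\K_T(\pt)[\![q]\!]$-algebras $\Psi:S[\![q]\!]/I_q\to\QK_T(X)$ with $\Psi(e_\ell(X^{(i)}))=\wedge^\ell\cS_i$ is an isomorphism.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:classical}, $\Psi$ is an isomorphism modulo $\langle q\rangle$. It is therefore surjective. Its target is free over $\K_T(\pt)[\![q]\!]$, so its kernel $N$ satisfies $N=\langle q\rangle N$. The ring $S[\![q]\!]$ is Noetherian and $\langle q\rangle$ lies in its Jacobson radical. Hence $N=0$.
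\end{proof}

\section{Quasimaps and some relations in \texorpdfstring{$\QK_T(X)$}{QK(X)}}

Condition \eqref{eqn:rank} is not assumed in this section.

\subsection{The $I$-function with insertions}
For $n\in\Z$ define $\langle u\rangle_n$ by $\langle u\rangle_0=1$ and
\begin{equation}\label{eqn:step}
\langle u\rangle_{n}\,(1-uz^{n})=\langle u\rangle_{n-1}.
\end{equation}
Thus $\langle u\rangle_n=\prod_{l=1}^n(1-uz^l)^{-1}$ for $n\ge0$, and $\langle u\rangle_n=\prod_{l=n+1}^0(1-uz^l)$ for $n<0$. The cotangent bundle of $X$ has class
\[
\sum_\omega n_\omega\,\omega\coloneqq\sum_i\sum_{a\in\sA_i}\Bigl(\sum_{c\in E^{(i)}}\frac{x_a}{c}-\sum_{b\in\sA_i\setminus a}\frac{x_a}{x_b}\Bigr),
\]
where the $\omega$ are the displayed monomials and $n_\omega=\pm1$. For $\varphi\in R[z^{\pm1}]$ and $d\in\Z^k$, define a $K$-valued rational function $I_d[\varphi]$ by giving its value at each fixed point $v$:
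\[
I_d[\varphi]=\sum_{\overline\bd=d}I_\bd\,\varphi(xz^\bd),\qquad I_\bd=\prod_\omega\langle\omega\rangle_{\omega\cdot\bd}^{\,n_\omega}.
\]
The only monomials $\omega$ equal to $1$ at $v$ are the $x_a/\sigma(a)$. Hence $I_\bd$ is well defined, and it is nonzero exactly when $\bd$ is admissible. In particular the sum is finite, and it vanishes unless $d\in\Eff$. Also $I_0[\varphi]=\varphi|_X$. We set $I[\varphi]=\sum_dq^dI_d[\varphi]$, and extend this linearly over rational functions of $z$ and series in $q$.

The series $I[1]$ is the small K-theoretic $I$-function of $V/\!\!/G$; cf.\ \cite{Wen}. We recall the reason. A quasimap from $\PP^1$ to $X$ is a collection of vector bundles $\cS_i$ on $\PP^1$ with injections of sheaves $\cS_i\to\cE_i$. Let $\C^*$ act on $\PP^1$ with character $z$ on the cotangent line at $0$. By Section~\ref{sec:fixed}, a $T\times\C^*$-fixed quasimap with no base point at $\infty$ is given by a fixed point $v$ and an admissible $\bd$, with $\cS_i=\bigoplus_{a\in\sA_i} x_a\cO(-d_a[0])$. The fibre of $\cS_i$ at $0$ has weights $x_az^{d_a}$. The $T$-fixed part of the deformation complex is $\bigoplus_aH^0(\cO((d_a-d_{\sigma(a)})[0]))/\C$, which has no $\C^*$-fixed part. The summand $\omega^{-1}\cO((\omega\cdot\bd)[0])$ of the tangent complex contributes $\langle\omega\rangle_{\omega\cdot\bd}^{n_\omega}$ to the localization formula. Note also that a nonempty space of quasimaps from $\PP^1$ is projective and so has a fixed point, with base points at $0$ and $\infty$ only. Thus $\Eff$ contains the degrees of all genus zero stable maps.

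For $\bb\in\{0,1\}^\sA$ define
\[
A_\bb=\prod_{\omega\cdot\bb=1}(1-\omega)^{n_\omega},\qquad B_\bb=\prod_{\omega\cdot\bb=-1}(1-\omega)^{n_\omega}.
\]
When $\bb$ is the indicator vector of one index $a\in\sA_i$, we write $A_a$ and $B_a$. Explicitly,
\begin{equation}\label{eqn:AB}
A_a=-\frac{(-x_a)^{m_i}}{\Delta_i}\cdot\frac{\la_{-1/x_a}(E^{(i)})}{\prod_{b\in\sA_i\setminus a}(1-x_b/x_a)},\qquad
B_a=\frac{\la_{-1/x_a}(F^{(i)})}{\prod_{b\in\sA_i\setminus a}(1-x_b/x_a)}.
\end{equation}
So \eqref{eqn:bethe} is the equation $A_a=q_iB_a$, and it is obtained from \eqref{eqn:coulomb} by putting $y=-1/x_a$.

\begin{lemma}\label{lemma:shift}
Let $(g_\bb)$ be a family of Laurent polynomials in the $x_a$, indexed by the vectors $\bb\in\{0,1\}^\sA$ of a given degree $s$, and equivariant under the permutations of each $\sA_i$. Then
\[
\varphi=\sum_\bb g_\bb A_\bb\qquad\text{and}\qquad\psi=\sum_\bb g_\bb(xz^\bb)B_\bb
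\]
belong to $R[z^{\pm1}]$, and $I_d[\varphi]=I_{d-s}[\psi]$ for all $d\in\Z^k$.
\end{lemma}

\begin{proof}
Both sums are symmetric and have at most simple poles along the diagonals $x_a=x_b$. Hence they have no poles there. By \eqref{eqn:step},
$I_{\bd+\bb}\,A_\bb(xz^{\bd+\bb})=I_\bd\,B_\bb(xz^\bd)$ for all $\bd\in\Z^\sA$, and no denominator in this identity vanishes at $v$. Multiply by $g_\bb(xz^{\bd+\bb})$, and sum over $\bb$ and over all $\bd$ of degree $d-s$.
\end{proof}

\subsection{From quasimaps to the quantum product}
We use the following special case of the genus zero wall-crossing formula \cite[Thm.~1.5]{ZZ}. Its twisted and torus-equivariant forms are included in that result; see \cite[\S1.2]{ZZ}.

\begin{thm}[Zhang--Zhou]\label{thm:ZZ}
Let $V'/\!\!/G'$ be a projective GIT quotient of a representation of a reductive group acting freely on the semistable locus, with a commuting action of $T$. Let $E$ be a virtual representation of $G'\times T$ with nilpotent coefficients. Twist the virtual structure sheaves of the spaces of stable maps and of quasimaps by $\exp(R\pi_*E)$, where $\pi$ is the universal curve. Then the twisted small $I$-function and the twisted permutation-equivariant $J$-function satisfy
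\[
(1-z)I^{\rm tw}=J^{\rm tw}\bigl([(1-z)I^{\rm tw}]_+-(1-z)\bigr).
\]
\end{thm}

The next lemma is an infinitesimal K-theoretic version of the big $I$-functions of \cite{CK}. The light markings of that paper appear here as base points of a quasimap to a point.

\begin{lemma}\label{lemma:mirror}
Let $\varphi_1,\dots,\varphi_n\in R[z^{\pm1}]$, and let $\epsilon_1,\dots,\epsilon_n$ be variables of square zero. Then
$(1-z)\,I\bigl[\prod_j\bigl(1+\epsilon_j\varphi_j/(1-z)\bigr)\bigr]$ is a value of $J$.
\end{lemma}

\begin{proof}
Present $X=X\times(\PP^0)^n$ as $(V\times\C^n)/\!\!/(G\times(\C^*)^n)$. Let $p_j$ be the new Novikov variables, and let $\zeta_j$ be the character which gives $\cO(-1)$ on the $j$-th copy of $\PP^0$. With variables $\eta_j$ of square zero, take
\[
E=\sum_j\eta_j(1-\zeta_j)\,\varphi_j|_{z=\zeta_j}.
\]
This class restricts to zero on $X$. Hence $J^{\rm tw}=J$, and stable maps have degree zero in the $p_j$.

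Consider a fixed quasimap with data $(v,\bd)$ and degrees $l_j$ in the new factors. The fibre of $\zeta_j$ is $z^{l_j}$ at $0$ and $1$ at $\infty$. So $E|_\infty=0$, and $R\pi_*E=E|_0/(1-z)$ by localization on $\PP^1$. The $j$-th summand of this expression is $0$ if $l_j=0$, and is $\eta_j\varphi_j(xz^\bd)$ if $l_j=1$. The $j$-th factor also multiplies $I_\bd$ by $\langle1\rangle_{l_j}$. Therefore, modulo the $p_j^2$,
\[
I^{\rm tw}=I\Bigl[\prod_j\Bigl(1+\frac{p_j+p_j\eta_j\varphi_j}{1-z}\Bigr)\Bigr].
\]
The identity of Theorem~\ref{thm:ZZ} is thus defined over the subalgebra generated by the elements $p_j$ and $p_j\eta_j$. On it, $p_j\mapsto0$ and $p_j\eta_j\mapsto\epsilon_j$ define a homomorphism which commutes with the Adams operations. Applying this homomorphism proves the lemma.
\end{proof}

Let $\Lambda$ be either $\F[\![q]\!]$, or a quotient of the completed monoid ring $\F[\![\Eff]\!]$ by an ideal generated by monomials. Let $\cR=R[z^{\pm1}]\mathbin{\widehat\otimes}\Lambda$, where the completion is $q$-adic. By multilinearity, Lemma~\ref{lemma:mirror} holds over $\Lambda$ for all $\varphi_j\in\cR$. The next proposition constructs a version of the quantum Kirwan map \cite{GW}. For Grassmannians, compare the quantum reduction map of \cite{SZ}.

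\begin{prop}\label{prop:kappa}
Let $\Phi=1$, or let $\Phi=1+q^d\nu/(1-z)$ with $\nu\in\cR$ and $q^{2d}=0$ in $\Lambda$. Assume that $[(1-z)I[\Phi]]_+=1-z$. Then there is a homomorphism of $\Lambda$-algebras
\[
\kappa:\cR\to(K\otimes\Lambda,\star),\qquad\kappa(z)=1,
\]
such that $\kappa(\varphi)=[I[\Phi\varphi]]_+$ whenever the right side is independent of $z$.
\end{prop}

\begin{proof}
Write $\varphi^+=[I[\Phi\varphi]]_+$. The map $\varphi\mapsto\varphi^+$ is $\Lambda$-linear and reduces to $\varphi\mapsto\varphi|_X$ modulo $q$. So it maps $\cR$ onto $K[z^{\pm1}]\mathbin{\widehat\otimes}\Lambda$. Apply Lemma~\ref{lemma:mirror} to $\varphi,\psi,\nu$, and specialize $\epsilon_3$ to $q^d$ (or omit $\nu$ if $\Phi=1$). By the hypothesis on $\Phi$, for some $c$ we obtain
\[
(1-z)I[\Phi]+\epsilon_1I[\Phi\varphi]+\epsilon_2I[\Phi\psi]+\frac{\epsilon_1\epsilon_2}{1-z}I[\Phi\varphi\psi]
=J(\epsilon_1\varphi^++\epsilon_2\psi^++\epsilon_1\epsilon_2c).
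\]
Hence $I[\Phi\varphi]=\cT(\varphi^+)$. If $\varphi^+$ and $\psi^+$ are independent of $z$, then \eqref{eqn:qde} also gives
\begin{equation}\label{eqn:product}
I[\Phi\varphi\psi]=\cT(\varphi^+\star\psi^+)+(1-z)\cT(c).
\end{equation}

Let $\Lambda_z$ be the $q$-adic completion of $\Lambda[z^{\pm1}]$. The set $\cN=\{\varphi:\varphi^+=0\}$ equals $\{\varphi:I[\Phi\varphi]=0\}$, so it is a $\Lambda_z$-module. Choose $\varphi_\gamma\in\cR$ with $\varphi_\gamma^+=\phi_\gamma$. The map $\sum c_\gamma\phi_\gamma\mapsto(\sum c_\gamma\varphi_\gamma)^+$, where $c_\gamma\in\Lambda_z$, is $\Lambda$-linear and is the identity modulo $q$. It is therefore bijective, and
\begin{equation}\label{eqn:split}
\cR=\cN\oplus\bigoplus_\gamma\Lambda_z\varphi_\gamma.
\end{equation}
Define $\kappa$ to be zero on $\cN$, and put $\kappa(\sum c_\gamma\varphi_\gamma)=\sum c_\gamma|_{z=1}\phi_\gamma$. Then $\kappa(\varphi)=\varphi^+$ whenever $\varphi^+$ is independent of $z$. In particular $\kappa(1)=1$, because $I[\Phi]-1$ has coefficients in $\cK_-$.

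By \eqref{eqn:split}, it suffices to prove multiplicativity when $\varphi^+$ and $\psi^+$ are independent of $z$. Choose $g,h\in\cR$ with $g^+=\varphi^+\star\psi^+$ and $h^+=c$. By \eqref{eqn:product}, $\varphi\psi-g-(1-z)h\in\cN$. Thus $\kappa(\varphi\psi)=\kappa(g)=\kappa(\varphi)\star\kappa(\psi)$.
\end{proof}

\section{The Whitney presentation under the rank condition}\label{sec:sufficiency}

Throughout this section we assume \eqref{eqn:rank}.

\subsection{Cancellation of the poles at zero}
Fix a vertex $i$. The polynomial $\la_y(E^{(i)})-\la_y(X^{(i)})Y_i(y)$ is $y^{m_i+1}$ times a polynomial of degree less than $r_i$. By \eqref{eqn:rank}, $\la_y(F^{(i)})$ also has degree less than $r_i$. So \eqref{eqn:AB} gives the partial fraction expansions
\[
\frac{\la_y(E^{(i)})-\la_y(X^{(i)})Y_i(y)}{y^{m_i+1}\la_y(X^{(i)})}=\sum_{a\in\sA_i}\frac{x_a\Delta_iA_a}{1+yx_a},\qquad
\frac{\la_y(F^{(i)})}{\la_y(X^{(i)})}=\sum_{a\in\sA_i}\frac{B_a}{1+yx_a}.
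\]
Taking the leading terms at $y=\infty$ in the first, and putting $y=0$ in the second, we get
\begin{equation}\label{eqn:sums}
\sum_{a\in\sA_i}A_a=1-\Delta_i^{-1}Y_{i,m_i},\qquad\sum_{a\in\sA_i}B_a=1.
\end{equation}
Now apply Lemma~\ref{lemma:shift} with $s=\delta_i$ and $g_a=y^{m_i+1}x_a\Delta_i\prod_{b\in\sA_i\setminus a}(1+yx_b)$. This Laurent polynomial does not involve $x_a$, so the shift by $z$ does not change it. The result is
\begin{equation}\label{eqn:Iwhitney}
I\bigl[\la_y(E^{(i)})-\la_y(X^{(i)})Y_i(y)\bigr]=q_iy^{m_i}\,I\bigl[\Delta_i\bigl(\la_y(X^{(i)})-\la_y(F^{(i)})\bigr)\bigr].
\end{equation}

\begin{prop}\label{prop:zero}
For all $\varphi\in P[z]$ and all $d$, the function $I_d[\varphi]$ is regular at $z=0$.
\end{prop}

\begin{proof}
We use induction on $\sum d_i$, the case $d=0$ being clear. We may assume $\varphi\in P$. Let $i$ be the largest vertex with $d_i>0$. For every admissible $\bd$ of degree $d$ we have $\Delta_i^{-1}(xz^\bd)=z^{d_i}\Delta_i^{-1}(x)$. So Lemma~\ref{lemma:shift} with $s=\delta_i$ and $g_a=\varphi$, together with \eqref{eqn:sums}, gives
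\begin{equation}\label{eqn:recursion}
I_d[\varphi]=z^{d_i}(\det\cQ_i)^{-1}I_d[\varphi\,Y_{i,m_i}]+I_{d-\delta_i}\Bigl[\sum_{a\in\sA_i}\varphi|_{x_a\mapsto zx_a}\,B_a\Bigr].
\end{equation}
We have
\[
B_a=\frac{x_a^{\,r_i-1-f_i}\prod_{c\in F^{(i)}}(x_a-c)}{\prod_{b\in\sA_i\setminus a}(x_a-x_b)},
\]
and the numerator is a polynomial by \eqref{eqn:rank}. The last argument in \eqref{eqn:recursion} therefore lies in $P[z]$, and the last term is regular at $0$ by induction.

Admissible vectors are nonnegative, so the order of the pole of $I_d[\varphi]$ at $0$ is bounded independently of $\varphi\in P$. Choose $\varphi$ for which it is largest. If this order were positive, then \eqref{eqn:recursion} would show that $I_d[\varphi Y_{i,m_i}]$ has a pole of larger order. Hence there is no pole.
\end{proof}

\subsection{Estimates at infinity}
Write $\deg$ for the degree of a rational function in $z$. The first lemma does not use \eqref{eqn:rank}.

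\begin{lemma}\label{lemma:degree}
Let $\bd$ be admissible, and let $s^1,s^2,\dots$ be the degrees of its layers. Then
\[
\deg I_\bd\le-\sum_nD(s^n)\qquad\text{and}\qquad\deg I_\bd\le-\frac{(\max_ad_a)^2}{2k^2}.
\]
\end{lemma}

\begin{proof}
Put $n_+=\max(n,0)$ and $\tau(n)=n_+(n_++1)/2$. A nonzero $\langle u\rangle_n$ has degree $-\tau(n)$. Thus
\[
-\deg I_\bd=\sum_i\sum_{a\in\sA_i}\Bigl(\sum_{c\in E^{(i)}\setminus\sigma(\sA_i)}\tau(d_a-d_c)+\sum_{b\in\sA_i}\bigl(\tau(d_a-d_{\sigma(b)})-\tau(d_a-d_b)\bigr)\Bigr).
\]
Every summand is nonnegative, since $d_{\sigma(b)}\le d_b$. The function $\tau(n)-n_+$ is nonnegative and nondecreasing, so replacing $\tau(n)$ by $n_+$ does not increase the sum. The number $(d_a-d_c)_+$ counts the integers $n\ge1$ with $d_c<n\le d_a$. After the replacement, a layer of degree $s$ therefore contributes $\sum_is_i\bigl((n_i-s(E_i))-(r_i-s_i)\bigr)=D(s)$. This proves the first bound.

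For the second, assume $\bd\ne0$. Let $M_i$ be the maximum of the $d_a$ over $a\in\sA_i\cup\dots\cup\sA_k$, and let $M_{k+1}=0$. For some $i$ we have $M_i-M_{i+1}\ge M_1/k$. Since $m_i\ge1$, one of the summands $\tau(d_a-d_c)$ at this vertex is at least $(M_1/k)^2/2$.
\end{proof}

\begin{lemma}\label{lemma:D}
If $s\in\Z^k$ is nonzero and $0\le s_i\le r_i$ for all $i$, then $D(s)>\sum_is_i$.
\end{lemma}

\begin{proof}
For each vertex $j$ which is not a sink, choose one arrow $j\to p(j)$. Put $c_l=\sum_{p(j)=l}s_j$. Suppose $p(j)=l$. Then $u_j(s)=(n_j-s(E_j))-(r_j-s_j)\ge(r_l-s_l)-(r_j-s_j)$. By \eqref{eqn:rank}, $r_l-r_j\ge1+c_l-s_j$. Hence $u_j(s)-1\ge c_l-s_l$. If $j$ is a sink, then $u_j(s)-1\ge s_j$. It follows that
\[
D(s)-\sum_js_j\ \ge\ \sum_lc_l(c_l-s_l)+\sum_{j\text{ sink}}s_j^2
\ \ge\ \frac12\sum_l(c_l-s_l)^2+\frac12\sum_{j\text{ sink}}s_j^2 .
\]
The second inequality holds because $\sum_lc_l^2$ is at least the sum of the $s_j^2$ over the vertices which are not sinks. If the right side is zero, then $s$ vanishes at the sinks and $c_l=s_l$ for all $l$. Descending induction then gives $s=0$.
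\end{proof}

Say that $\varphi\in R$ is \emph{small} if $\omega\cdot\bb<D(\overline\bb)$ for every monomial $\omega$ of $\varphi$ and every layer $\bb$. By Lemma~\ref{lemma:degree}, if $\varphi$ is small and $d\ne0$, then $I_d[\varphi]$ vanishes at $z=\infty$.

\begin{lemma}\label{lemma:small}
The following elements of $R$ are small:
\begin{enumerate}
\item those in which every variable has exponent at most $1$;
\item the $Y_{i,\ell}$ with $\ell\le m_i$, if the quiver has no multiple arrows;
\item the products $\prod_is_{\mu_i}(X^{(i)})$ of Theorem~\ref{thm:dynkin}(1), if the quiver is as in that theorem.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bb$ be a layer of degree $s$, and let $\omega$ be a monomial of the element in question. In case (1), $\omega\cdot\bb\le\sum s_j$, and Lemma~\ref{lemma:D} applies.

In case (2) we have $s(E_i)\le\sum_{j>i}s_j$. If $s_i=0$, then $\omega\cdot\bb\le s(E_i)<D(s)$. Suppose $s_i>0$. Replacing $s_1,\dots,s_i$ by zero does not change $u_j(s)$ for $j>i$. So Lemma~\ref{lemma:D} gives $s(E_i)\le\sum_{j>i}s_ju_j(s)$. Using \eqref{eqn:u}, we obtain
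\[
\omega\cdot\bb\le m_i=u_i(s)-s_i+s(E_i)<s_iu_i(s)+\sum_{j>i}s_ju_j(s)\le D(s).
\]

In case (3), $\omega\cdot\bb\le\sum m_is_i$. The difference $D(s)-\sum m_is_i=\sum_is_i^2-\sum_{\alpha:i\to j}s_is_j$ is the Tits form of the quiver, which is positive definite.
\end{proof}

\subsection{The quantum K Whitney relations}

\begin{thm}\label{thm:sufficient}
Statements (2) and (3) of Theorem~\ref{thm:main} hold. If the quiver has no multiple arrows, then $\Psi(e_\ell(Y^{(i)}))=\wedge^\ell\cQ_i$, and \eqref{eqn:bundles} and \eqref{eqn:tensor} hold.
\end{thm}

\begin{proof}
Let $d\ne0$. By Lemmas~\ref{lemma:degree} and~\ref{lemma:D}, $\deg I_d[1]\le-2$. Together with Proposition~\ref{prop:zero}, this shows that $(1-z)I_d[1]\in\cK_-$. So Proposition~\ref{prop:kappa} applies with $\Lambda=\F[\![q]\!]$ and $\Phi=1$. If $\varphi\in P$ is small, then $I_d[\varphi]\in\cK_-$ for all $d\neq0$, and therefore
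\begin{equation}\label{eqn:classical}
\kappa(\varphi)=\varphi|_X .
\end{equation}
In particular $\kappa(e_\ell(X^{(i)}))=\wedge^\ell\cS_i$. The classes $\det\cS_i$ are units of $\QK_T(X)$, so $\kappa$ maps $R[\![q]\!]$ to $\QK_T(X)$. By \eqref{eqn:Iwhitney}, the relation
\begin{equation}\label{eqn:delta}
\la_y(X^{(i)})Y_i(y)=\la_y(E^{(i)})-q_iy^{m_i}\Delta_i\bigl(\la_y(X^{(i)})-\la_y(F^{(i)})\bigr)
\end{equation}
holds after applying $\kappa$. This proves (3). Since $f_i<r_i$, the coefficient of $y^{n_i}$ gives $\kappa(Y_{i,m_i})=(1-q_i)\kappa(\Delta_i)$. Hence $e_\ell(X^{(i)})\mapsto\wedge^\ell\cS_i$ and $e_\ell(Y^{(i)})\mapsto\kappa(Y_{i,\ell})$ respect the relations \eqref{eqn:whitney}. Now (2) follows from Proposition~\ref{prop:nakayama}.

Suppose that there are no multiple arrows. By Lemma~\ref{lemma:small}, equation \eqref{eqn:classical} applies to $e_\ell(E^{(i)})$, $e_\ell(F^{(i)})$ and $Y_{i,\ell}$. This identifies $\Psi(e_\ell(Y^{(i)}))$ and proves \eqref{eqn:bundles}. Finally, let $\varphi$ be a coefficient of $\Delta_i(\la_y(X^{(i)})-\la_y(F^{(i)}))$. It is small by Lemma~\ref{lemma:small}(1). Each $I_d[\varphi]$ is regular at $0$ by \eqref{eqn:Iwhitney} and Proposition~\ref{prop:zero}. So \eqref{eqn:classical} holds for $\varphi$ as well, and \eqref{eqn:delta} becomes \eqref{eqn:tensor}.
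\end{proof}

\subsection{Dynkin quivers}

\begin{proof}[Proof of Theorem~\ref{thm:dynkin}]
Write $\varphi_\mu=\prod_is_{\mu_i}(X^{(i)})$. Part (1) follows from Lemma~\ref{lemma:small}(3) and \eqref{eqn:classical}.

For (2) we adapt an argument from \cite{ACT}. By (1), it suffices to show that $\kappa(\varphi)$ is a polynomial in $q$ for every $\varphi\in P$. We may use the $\varphi_\mu$ in the decomposition \eqref{eqn:split}. Then $I[\varphi]=\sum c_\mu I[\varphi_\mu]$ with $c_\mu\in\F[z^{\pm1}][\![q]\!]$, and $\kappa(\varphi)=\sum c_\mu|_{z=1}\varphi_\mu|_X$. In the basis $\varphi_\mu|_X$ this reads $c=M^{-1}I[\varphi]$, where $M$ has columns $I[\varphi_\mu]$.

The matrix $M$ is the identity modulo $q$. By Proposition~\ref{prop:zero}, the coefficient of each $q^d$ in $c$ is regular at $z=0$, so it is a polynomial in $z$. Now expand at $z=\infty$. For a fixed $\psi\in P$, the degree of $\psi(xz^\bd)$ grows at most linearly in $\bd$. By the second bound in Lemma~\ref{lemma:degree}, $\deg I_d[\psi]\to-\infty$ as $d$ grows. Hence the entries of $I[\varphi]$ and of $M$ lie in $\F[q](\!(z^{-1})\!)$. Moreover $M=1+O(z^{-1})$, because the $\varphi_\mu$ are small. So the entries of $c$ lie in $\F[q](\!(z^{-1})\!)$. They involve no negative powers of $z$, and therefore they are polynomials in $q$ and $z$.

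For (3), parts (1) and (2) show that $\Psi$ maps the stated quotient onto the free $\Lambda_{\rm loc}$-module $\K_T(X)\otimes\Lambda_{\rm loc}$. By Proposition~\ref{prop:finite} in the Appendix, this quotient is a finitely generated projective module. Its rank can be computed at $q=0$, where it equals the rank of $\K_T(X)$ by Proposition~\ref{prop:classical}. A surjection of projective modules of the same finite rank is an isomorphism.
\end{proof}

\section{Necessity of the rank condition}\label{sec:necessity}

In this section we fix a vertex $i$ with $f_i\ge r_i$. We compute the quantum product to second order along one extremal ray, and compare it with the proposed relations.

\subsection{An extremal ray}
Define $\beta\in\N^k$ by $\beta_j=0$ for $j>i$, $\beta_i=1$, and
\[
\beta_j=\max\bigl(0,\beta(E_j)-m_j\bigr)\qquad\text{for }j=i-1,\dots,1.
\]
We construct a fixed point $v$ with a layer of this degree. Choose the weights of $\cS_j$ for $j\ge i$ arbitrarily, and \emph{mark} one weight $x_a$ of $\cS_i$. For $j=i-1,\dots,1$, mark the weights of $\cE_j$ which come from marked weights of the summands $\cS_l$. Choose $\cS_j$ to contain as few of them as possible, namely $\beta_j$. Then either $\cS_j$ has no marked weight or all weights of $\cQ_j$ are marked. The indicator vector $\bb$ of the marked weights of the $\cS_j$ is a layer of degree $\beta$. We keep $v$, $a$ and $\bb$ fixed.

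At any fixed point, a layer of degree $\beta$ is determined by its restriction to $\sA_i$. Indeed, once it is known at the vertices larger than $j$, where $j<i$, admissibility forces at least $\beta_j$ of its entries on $\sA_j$ to be $1$.

Let $\Theta$ be the multiset of ratios $x_b/c$ at $v$, where $j<i$, $x_b$ is an unmarked weight of $\cS_j$, and $c$ is a marked weight of $\cQ_j$. These are nontrivial characters, and
\[
|\Theta|=\sum_{j<i}(r_j-\beta_j)\min\bigl(\beta(E_j),m_j\bigr).
\]
If $\beta=\delta_i$, then $\Theta=F^{(i)}/x_a$.

\begin{lemma}\label{lemma:ray}
\begin{enumerate}
\item If $d\in\Eff$ and $d_j=0$ for all $j>i$, then $d_j\ge d_i\beta_j$ for all $j$. In particular, $\N\beta$ is a face of $\Eff$.
\item If $f_i=r_i$, then $\beta=\delta_i$.
\item If $f_i=r_i$, or if the data are reduced, then $|\Theta|\ge r_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we may assume that $d$ is the degree of a layer and that $d_i\ge1$. For $j<i$, inequality \eqref{eqn:u} and descending induction give $d_j\ge d(E_j)-m_j\ge d_i(\beta(E_j)-m_j)$.

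If $\beta=\delta_i$, then $|\Theta|=f_i\ge r_i$ and there is nothing more to prove. Otherwise let $j<i$ be the largest vertex with $\beta_j>0$, and let $n$ be the number of arrows $j\to i$. Then $n=\beta(E_j)>m_j\ge1$, and
\[
r_j-\beta_j=n_j-n\ge n(r_i-1)\ge2(r_i-1).
\]
So $r_j\ge r_i$ and $f_i\ge2r_i$. This proves (2). Also $|\Theta|\ge2(r_i-1)$. Hence $|\Theta|<r_i$ is only possible if $r_i=1$ and $\Theta$ is empty.

In that case every $l<i$ has $\beta_l=r_l$ or $\beta(E_l)=0$. The set $H=\{l<i:\beta_l=r_l\}$ contains $j$, and no arrow enters it from outside. For $l\in H$ we have $\beta(E_l)=n_l$. So $w_l=0$, and all arrows from $l$ end in $H\cup\{i\}$. Thus the data are not reduced.
\end{proof}

\subsection{The contribution of a double cover}
From now on assume that $|\Theta|\ge r_i$. In the following elements of $\F$ all weights are taken at $v$, the index $b$ runs over $\sA_i\setminus a$, and $c$ runs over the weights of $\cQ_i$:
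\[
B=\frac{\prod_{\theta\in\Theta}(1-\theta)}{\prod_b(1-x_b/x_a)},\qquad
\rho=\prod_{\theta\in\Theta}\theta\,\prod_b\frac{x_a}{x_b},\qquad
C=\bigl[(z^2-1)I_{2\bb}\bigr]_+\Big|_{z=1}.
\]
Clearly $B$ and $\rho$ are nonzero.

\begin{lemma}\label{lemma:C}
We have $C\ne0$. If $|\Theta|=r_i$, then $C=\rho B$.
\end{lemma}

\begin{proof}
At a vertex $j<i$, the factors of $I_{2\bb}$ given by two weights of $\cS_j$ cancel. What remains at these vertices is $\prod_\theta\langle\theta\rangle_{-2}$. The vertex $i$ contributes $\langle1\rangle_2\prod_c\langle x_a/c\rangle_2\big/\prod_b\langle x_b/x_a\rangle_{-2}$. With $n=|\Theta|-r_i\ge0$, it follows that
\[
(z^2-1)I_{2\bb}=(-1)^n\rho B\,z^{-n-1}g(z),
\]
where
\[
g(z)=\frac{\prod_\theta(1-z/\theta)}{(1-z)\prod_b(1-zx_a/x_b)\prod_c(1-zx_a/c)(1-z^2x_a/c)}.
\]
The function $z^{-n-1}g(z)$ vanishes at infinity, so its Laurent polynomial part is its polar part at $0$. Hence $C$ is $(-1)^n\rho B$ times the coefficient of $z^n$ in $g(z)/(1-z)$. For $n=0$ this coefficient is $1$. We show that it is never zero.

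No $\theta^{-1}$ equals a ratio $x_a/c$. Indeed, a marked weight of $\cQ_j$ has the form $t\,x_a$, where $t$ is the product of the characters along a sequence of arrows from $j$ to $i$. An equality would make $t\,c$ a weight of $\cS_j$. By Section~\ref{sec:fixed}, $c$ would then be a weight of $\cS_i$, which it is not. So after cancelling common factors,
\[
\frac{g(z)}{1-z}=\frac{\prod_{u\in U}(1-zu)}{\prod_{u'\in U'}(1-zu')\prod_c(1-z^2x_a/c)},
\]
where $U$ and $U'$ are disjoint multisets of characters, and $U'$ contains $1$ and all $x_a/c$.

Choose a total order on the character group of $T$ which is compatible with multiplication, and let $u_0\ge1$ be the largest element of $U'$. Since $x_a/c\le u_0$ and $x_a/c\ne1$, we have $x_a/c<u_0^2$. Expand the coefficient of $z^n$ as a signed sum of characters. The largest character which occurs is the product of the $n$ largest members of the multiset formed by $U$ and infinitely many copies of $u_0$. As $u_0\notin U$, all terms which produce this character use the same number of members of $U$. They have the same sign, so they do not cancel.
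\end{proof}

By Lemma~\ref{lemma:ray}(1), the ring $\Lambda=\F[Q]/(Q^3)$, with $Q=q^\beta$, is a quotient of $\F[\![\Eff]\!]$ by a monomial ideal. The algebra $(K[\![\Eff]\!],\star)$ reduces modulo $q$ to $\prod_{X^T}\F$. By lifting idempotents, restriction to $v$ lifts to a homomorphism $\chi_v$ from this algebra to $\F[\![\Eff]\!]$. By Hensel's lemma,
\[
\chi_v(\la_y(\cS_j))=\prod_{b\in\sA_j}(1+y\xi_b),
\]
where $\xi_b\in\F[\![\Eff]\!]$ has constant term $x_b|_v$. We also write $\xi=(\xi_b)$ for its image in $\Lambda^\sA$.

\begin{prop}\label{prop:second}
Over $\Lambda$ there is a homomorphism $\kappa$ as in Proposition~\ref{prop:kappa} with the following properties. Define $\hat\xi\in\Lambda^\sA$, congruent to $x|_v$ modulo $Q$, by $\chi_v\kappa(\la_y(X^{(j)}))=\prod_{b\in\sA_j}(1+y\hat\xi_b)$.
\begin{enumerate}
\item If $\varphi\in R$ only involves vertices $j$ with $\beta_j=0$, then $\kappa(\varphi)=\varphi|_X$. In particular $\hat\xi_b=\xi_b$ at these vertices.
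\item For $b\in\sA_i$ we have $\hat\xi_b\equiv\xi_b$ modulo $Q^2$, and $\hat\xi_a=\xi_a(1+Q^2C)$.
\item $A_\bb(\hat\xi)=Q\,B_\bb(\hat\xi)$, and $A_b(\hat\xi)=0$ for $b\in\sA_j$ with $j<i$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\bd$ be admissible of degree $\beta$ or $2\beta$. By Lemma~\ref{lemma:ray}(1), the degrees of its layers are multiples of $\beta$. So $\bd$ is either a layer, or twice a layer of degree $\beta$. In the first case $I_\bd$ is regular at $z=0$, since it only involves factors $\langle\omega\rangle_n$ with $|n|\le1$. For each layer of $\bd$, of degree $s$ say, \eqref{eqn:u} gives $D(s)\ge s_i(m_i+s_i)\ge2s_i$. By Lemma~\ref{lemma:degree}, $(1-z)I_\bd$ and $e_\ell(X^{(i)})(xz^\bd)\,I_\bd$ vanish at infinity.

Choose $\nu\in R[z^{\pm1}]\otimes\F$ with $\nu|_X=-[(1-z)I_{2\beta}[1]]_+$, and put $\Phi=1+Q^2\nu/(1-z)$. Over $\Lambda$ we have
\begin{equation}\label{eqn:Phi}
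I[\Phi\varphi]=I[\varphi]+Q^2\,\frac{(\nu\varphi)|_X}{1-z}.
\end{equation}
Thus $[(1-z)I[\Phi]]_+=1-z$, and Proposition~\ref{prop:kappa} gives $\kappa$. For $\varphi$ as in (1) we have $I[\Phi\varphi]=\varphi|_X\,I[\Phi]$, which proves (1).

Let $\varphi=e_\ell(X^{(i)})$. Since $I_{2\beta}[1]+\nu|_X/(1-z)\in\cK_-$, equation \eqref{eqn:Phi} gives
\[
[I[\Phi\varphi]]_+=\wedge^\ell\cS_i+Q^2h(z),\qquad h(z)=\bigl[I_{2\beta}[\varphi]-\varphi|_X\,I_{2\beta}[1]\bigr]_+ .
\]
Subtracting from $\varphi$ a lift of $Q^2h(z)$, we see that $\kappa(\varphi)=\wedge^\ell\cS_i+Q^2h(1)$. Only the doubled layers contribute to $h$. If $\bb'$ is a layer of degree $\beta$ containing $b\in\sA_i$, then $\varphi(xz^{2\bb'})-\varphi(x)=(z^2-1)x_b\,\partial\varphi/\partial x_b$. Hence $h(1)|_v=\sum_{b\in\sA_i}C_b\,x_b\,\partial\varphi/\partial x_b$, with constants $C_b$ independent of $\ell$. We have $C_a=C$, because $\bb$ is the only such layer containing $a$. This proves (2).

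Take $\varphi$ and $\psi$ as in Lemma~\ref{lemma:shift}. Note that $\varphi|_X=I_{-s}[\psi]=0$ for $s\ne0$. If $s=\beta$, then $I[\varphi-Q\psi]=0$. If $s=\delta_j$ with $j<i$, then $I[\varphi]=0$ over $\Lambda$, because $n\beta-\delta_j\notin\Eff$ by Lemma~\ref{lemma:ray}(1). By \eqref{eqn:Phi}, $\kappa$ annihilates $\varphi-Q\psi$ in the first case and $\varphi$ in the second. Applying $\chi_v$ in the first case gives
\[
\sum_{\overline{\bb'}=\beta}g_{\bb'}(\hat\xi)\bigl(A_{\bb'}(\hat\xi)-Q\,B_{\bb'}(\hat\xi)\bigr)=0.
\]
By linearity we may allow coefficients in $\Lambda$. Let $g_{\bb'}$ be the product of the $x_b-\hat\xi_c$ over all pairs $b,c$ at a common vertex, with $b$ in the support of $\bb'$ and $c$ outside the support of $\bb$. Then $g_{\bb'}(\hat\xi)$ is a unit for $\bb'=\bb$ and is zero otherwise. This proves the first equation in (3). The same argument in the second case proves the others.
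\end{proof}

The only factor of $A_\bb$ which vanishes at $v$ is $1-x_a/\sigma(a)$. Let $\Pi\in\F^*$ be the value at $v$ of $A_\bb/(1-x_a/\sigma(a))$. If $\hat\xi\equiv\xi$ modulo $Q^2$ in all coordinates, then $A_\bb(\hat\xi)-A_\bb(\xi)=-Q^2C\,\Pi$ and $QB_\bb(\hat\xi)=QB_\bb(\xi)$. In that case Proposition~\ref{prop:second}(3) becomes
\begin{equation}\label{eqn:defect}
A_\bb(\xi)=Q\,B_\bb(\xi)+Q^2C\,\Pi\qquad\text{in }\Lambda .
\end{equation}

\subsection{Failure of the relations}

\begin{thm}\label{thm:necessary}
Suppose that $f_i\ge r_i$ for some vertex $i$. Then statement (2) of Theorem~\ref{thm:main} is false, and \eqref{eqn:bundles} fails at the vertex $i$. If the data are reduced, then statement (3) is false.
\end{thm}

\begin{proof}
Assume that (2) holds, or that \eqref{eqn:bundles} holds at $i$. If $f_i>r_i$, the coefficient of $y^{m_i+f_i}$ in the $i$-th relation says that $q_i$ times a unit of $\QK_T(X)$ is zero. This is impossible.

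Let $f_i=r_i$. Then $\beta=\delta_i$ and $Q=q_i$ by Lemma~\ref{lemma:ray}. By Proposition~\ref{prop:second}(1) and (2), $\hat\xi\equiv\xi$ modulo $Q^2$, so \eqref{eqn:defect} holds. Part (1) also shows that over $\Lambda$ the substitution $e_\ell(X^{(j)})\mapsto\wedge^\ell\cS_j$ sends $\la_y(E^{(i)})$ to $\la_y(\cE_i)$ and $\la_y(F^{(i)})$ to $\la_y(\cF_i)$. So under either assumption, applying $\chi_v$ gives a solution in $\Lambda$ of the $i$-th relation \eqref{eqn:whitney} with $x=\xi$. Its coefficient of $y^{n_i}$ gives
\[
\frac{\det Y^{(i)}}{1-Q}=\frac{\Delta_i}{1-Q\det F^{(i)}/\det X^{(i)}}.
\]
At $v$ we have $\det F^{(i)}/\det X^{(i)}=\rho$ and $B_a=B$. Putting $y=-1/\xi_a$ and using \eqref{eqn:AB}, we obtain
\[
A_a(\xi)=Q\,B_a(\xi)+Q^2\rho B .
\]
By Lemma~\ref{lemma:C}, $C=\rho B\ne0$, so comparison with \eqref{eqn:defect} gives $\Pi=1$. But here $\Pi=\prod_c(1-x_a/c)$, a product over the $m_i\ge1$ weights of $\cQ_i$. It vanishes at the identity of $T$, which is a contradiction.

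Now let the data be reduced, and assume (3). Then $A_b(\xi)=q_jB_b(\xi)$ in the domain $\F[\![q]\!]$, for all $j$ and all $b\in\sA_j$. No factor $1-\omega(\xi)$ is zero. Otherwise, take the smallest $j$ such that a factor $1-x_b/c$, with $b\in\sA_j$ and $c\in E^{(j)}$, vanishes at $\xi$. Then $A_b(\xi)=0$, so $B_b(\xi)=0$, and this gives a vanishing factor at a smaller vertex. The ratio $A_\bb/B_\bb=\prod_\omega(1-\omega)^{n_\omega\,\omega\cdot\bb}$ is multiplicative in $\bb$. Multiplying the equations over the support of $\bb$, we obtain
\begin{equation}\label{eqn:uncorrected}
A_\bb(\xi)=q^\beta B_\bb(\xi).
\end{equation}

Set $q_j=0$ for $j>i$. By Lemma~\ref{lemma:ray}(1), $\xi$ becomes a power series in $q_1,\dots,q_{i-1},Q$. We pass to $\Lambda$ by setting $q_1=\dots=q_{i-1}=Q^3=0$. Then $A_b(\xi)=0$ for $b\in\sA_j$ with $j<i$. This means that $x_b=\sigma(b)$ at $\xi$. By Proposition~\ref{prop:second}(3) the same holds at $\hat\xi$. By parts (1) and (2) of that proposition and descending induction on $j$, we get $\hat\xi\equiv\xi$ modulo $Q^2$ in all coordinates. Now \eqref{eqn:defect} and \eqref{eqn:uncorrected} give $C\,\Pi=0$. This contradicts Lemma~\ref{lemma:C}, which applies by Lemma~\ref{lemma:ray}(3).
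\end{proof}

Theorems~\ref{thm:sufficient} and~\ref{thm:necessary} together prove Theorems~\ref{thm:main} and~\ref{thm:bundles}.

\appendix
\section{Finite generation without completion}

The following result was used in the proof of Theorem~\ref{thm:dynkin}(3). It holds for arbitrary quivers.

\begin{prop}\label{prop:finite}
Assume \eqref{eqn:rank}. The quotient of $S\otimes_{\K_T(\pt)}\Lambda_{\rm loc}$ by the relations \eqref{eqn:whitney} is a finitely generated projective $\Lambda_{\rm loc}$-module.
\end{prop}

\begin{proof}
There are $\sum n_i$ generators and the same number of relations. If the algebra is finite, then it is a relative global complete intersection, hence flat \cite[Tag 00SW]{Stacks}, hence projective. So it suffices to prove finiteness.

The relations are polynomials in the $T_{i,n}$ and the generators, with coefficients in $\Z[t_\alpha^{\pm1},q_i,(1-q_i)^{-1}]$. They are homogeneous if we give $T_{i,n}$ degree $1$ and $e_\ell$ degree $\ell$. By the graded Nakayama lemma, it is enough to show that the generators are nilpotent modulo the $T_{i,n}$. Thus we take a solution of \eqref{eqn:whitney} in an algebraically closed field with all $T_{i,n}=0$, and show that all generators vanish.

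Put $c_i=\det Y^{(i)}/(1-q_i)$. The relations read
\begin{equation}\label{eqn:field}
\la_y(X^{(i)})\bigl(\la_y(Y^{(i)})+q_ic_iy^{m_i}\bigr)=\la_y(E^{(i)})+q_ic_iy^{m_i}\la_y(F^{(i)}),
\end{equation}
and the coefficient of $y^{m_i}$ in the second factor on the left is $c_i$. Let $s_i$ be the degree in $y$ of $\la_y(X^{(i)})$. Then $\la_y(E^{(i)})$ and $\la_y(F^{(i)})$ have degrees $s(E_i)$ and $s(F_i)$.

We first claim that $\la_y(X^{(i)})$ and $\la_y(E^{(i)})$ have no common root. Otherwise take the largest $i$ for which there is one, say $y_0$. For some arrow $\alpha:i\to j$, the element $t_\alpha y_0$ is a root of $\la_y(X^{(j)})$. It is also a root of $\la_y(F^{(j)})$. By \eqref{eqn:field} it is a root of $\la_y(E^{(j)})$, contrary to the choice of $i$. The claim and \eqref{eqn:field} show that $c_i\ne0$ whenever $s_i>0$.

Suppose $s\ne0$. The smallest vertex $i$ with $s_i>0$ satisfies $s_i>s(F_i)$. Take the largest $i$ satisfying this inequality. Comparing degrees in \eqref{eqn:field} gives $s(E_i)=s_i+m_i$. In particular there is an arrow $i\to j$, and
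\[
r_j-s_j\le n_i-s(E_i)=r_i-s_i\le f_j-s(F_j).
\]
Since $f_j<r_j$, this gives $s_j>s(F_j)$, a contradiction. Hence $\la_y(X^{(i)})=1$ for all $i$, and then \eqref{eqn:field} gives $\la_y(Y^{(i)})=1$.
\end{proof}

\end{document}
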